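\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Optimal bulk modulus of multimaterial composites with voids or rigid inclusions. Three-dimensional problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest bulk modulus of a three-dimensional composite of two isotropic elastic materials and void in an explicit range of volume fractions where the Hashin--Shtrikman bound is not attainable. The range contains all sufficiently porous mixtures and all mixtures with little of the stiffer material. The new bound holds for every microstructure, provided that the stiffer material does not have the smaller Poisson ratio. Laminates show that this condition cannot be dropped. We determine exactly when the bound is attained. The results extend to any number of materials with a common Poisson ratio, and to the lower bound for composites with a rigid phase. The proof combines the translation method with pointwise inequalities. These are imposed on an auxiliary Hessian field, which we construct for an arbitrary geometry. A range of intermediate volume fractions remains open.
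\end{abstract}

\section{Introduction}

\paragraph{The problem}
How well can a porous solid made of two materials resist pressure? Let the materials be isotropic, with bulk moduli $\kappa_i$, shear moduli $\mu_1>\mu_2$, Poisson ratios $\nu_i$ and volume fractions $m_i$. The rest of the volume is void. Write
$$
M_i=\frac{18\kappa_i\mu_i}{3\kappa_i+4\mu_i},\qquad \theta=m_2+m_1\frac{M_1}{M_2},
$$
so that $M_i$ is the biaxial modulus of a thin wall. We prove that if $\nu_1\ge\nu_2$, then the effective bulk modulus $\kappa_*$ of every composite satisfies
\begin{equation}
\frac1{\kappa_*}\ \ge\ \frac{9}{2(m_1M_1+m_2M_2)}-\frac{3}{4\mu_2}. \label{main}
\end{equation}
This bound is exact if and only if
\begin{equation}
\theta\le1\quad\mbox{and}\quad 3m_2\ge4\theta^2-\theta^3. \label{region}
\end{equation}
If the materials are well ordered and $\nu_1<\nu_2$, then (\ref{main}) is violated throughout the interior of the region (\ref{region}).

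\begin{remark}
We do not solve the problem for all parameters. The Hashin--Shtrikman bound is exact for large $m_1$. Between that range and (\ref{region}), and also for $\nu_1<\nu_2$, we obtain bounds but do not find the optimal value.
\end{remark}

\paragraph{Bounds}
The bounds of Hashin and Shtrikman (1963) for the bulk modulus are exact for two phases. For three phases the upper bound depends on the stiffest material even when its fraction tends to zero, so it cannot always be exact; Milton (1981) pointed this out for conductivity. Milton (1981), Gibiansky and Sigmund (2000) and Liu (2010, 2011) found ranges in which the multiphase bounds are attained, and Liu also found ranges in which they are not.

Better bounds were first obtained in the plane. Nesi (1995) used the positivity of the Jacobian of two potentials (see Alessandrini and Nesi, 2001) to increase the translation parameter beyond its usual limit. This led to exact bounds for two conductors and an ideal phase (Cherkaev, 2009; Cherkaev and Zhang, 2010), and to their counterparts in plane elasticity (Cherkaev, 2011; Cherkaev and Dzier\.zanowski, 2013). Formula (\ref{main}) is the spatial elastic analogue of their bound for small $m_1$.

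In space the Jacobian can change sign (Briane et al., 2004). Silvestre (2010) used Hessian trial fields and BMO estimates to obtain a conductivity bound with the correct limit as $m_1\to0$. It contains an unspecified constant and is exact only when the Hashin--Shtrikman bound is. Cherkaev and Gibiansky (2026) treat two conductors and an ideal conductor in space, and distinguish five regions of optimal structures. We know of no earlier exact bound for the bulk modulus of a three-dimensional multiphase composite outside the Hashin--Shtrikman range.

Our proof assumes no pointwise inequality for the stress. For each geometry we build a Hessian field that does satisfy the required inequalities, and compare the stress with it through a translator. The construction is an obstacle-type problem solved by Perron's method. It is related to the regularization of Lasry and Lions (1986), and to the use of obstacle problems as a truncation device by Ouyang et al.\ (2026).

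\paragraph{Optimal structures}
The optimal composite is a foam. Its nodes and edges are made of the softer material, and all of the stiffer material is placed in the walls. Condition (\ref{region}) says that there is enough of the softer material to fill the nodes and edges. We realize the foam as a laminate, assembled from the fields required for equality, as in Albin et al.\ (2007) and Cherkaev and Zhang (2010). Laminates of Hessian fields serve conductivity and the bulk modulus alike, so this kind of geometry is familiar. The new point is that no elastic structure does better when $\nu_1\ge\nu_2$. When $\nu_1<\nu_2$, it pays to load the stiff walls unequally in their two directions.

\section{The problem}

\subsection{Equations and notations}

The torus $\Omega=\mathbb R^3/\mathbb Z^3$ is divided into measurable sets $\Omega_0,\dots,\Omega_N$ of volumes $m_0,\dots,m_N$, with $m_0<1$. The set $\Omega_0$ holds the ideal phase. For $i\ge1$, the set $\Omega_i$ holds an isotropic material with $\kappa_i,\mu_i>0$. Averages over $\Omega$ are written $\av{K}$ or $\bar K$.

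All matrices are symmetric and $3\times3$. We write $|K|^2=K:K$ and $K^d=K-\frac13(\tr K)I$, and put
$$
q(K,H)=\tfrac12(\tr K\tr H-K:H),\qquad q(K)=q(K,K)=\tfrac13(\tr K)^2-\tfrac12|K^d|^2 .
$$
Thus $q(K)$ is the sum of the principal $2\times2$ minors, and $q(K,I)=\tr K$.

\paragraph{Energy}
We treat two problems together.

In the porous problem (P), the admissible fields are the divergence-free stresses $\sigma\in L^2$ that vanish in $\Omega_0$. We write $\sigma=(\tr K)I-K$. The doubled energy density is $(\tr\sigma)^2/(9\kappa_i)+|\sigma^d|^2/(2\mu_i)$.

In the rigid problem (R), the admissible fields are the strains $K=\bar K+\frac12(\nabla u+\nabla u^T)$, $u\in H^1(\Omega)$, that vanish in $\Omega_0$. The doubled energy density is $\kappa_i(\tr K)^2+2\mu_i|K^d|^2$.

In both problems the density in $\Omega_i$ is
\begin{equation}
W(K)=b_i(\tr K)^2-a_i\,q(K),\qquad 0<a_i<3b_i, \label{W}
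\end{equation}
with the following coefficients:
$$
\begin{array}{llll}
\mbox{(P)}: & a_i=1/\mu_i, & b_i=2/M_i, & a_i/b_i=(1+\nu_i)/(1-\nu_i),\\[2pt]
\mbox{(R)}: & a_i=4\mu_i, & b_i=\kappa_i+\frac43\mu_i, & a_i/b_i=2(1-2\nu_i)/(1-\nu_i).
\end{array}
$$
Let $J(K_0)\in[0,\infty]$ be the infimum of $\av{W(K)}$ over admissible fields with mean $K_0$. The bulk modulus is defined by $J(I/2)=1/\kappa_*$ in (P), and by $J(I)=9\kappa_*$ in (R). For isotropic composites these are the usual definitions.

Let $J_*(K_0)$ be the infimum of $J(K_0)$ over all partitions with the given volumes. A lower bound for $J$ is \emph{exact} if it equals $J_*$.

\paragraph{Materials}
Except in Theorem \ref{t3}, we assume
\begin{equation}
a_1<\dots<a_N,\qquad a_i=t+s\,b_i\quad\mbox{for some } t\ge0,\ s>0. \label{C}
\end{equation}
Then $b_1<\dots<b_N$, and $s<3$ by (\ref{W}). Material $N$ is the softest in (P) and the stiffest in (R).

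Distinct materials with a common Poisson ratio satisfy (\ref{C}) with $t=0$. For two materials with $a_1<a_2$, condition (\ref{C}) is equivalent to $a_1/b_1\ge a_2/b_2$. In both problems this says that \emph{the Poisson ratio of the material with the larger shear modulus is at least that of the other}.

\subsection{Translators}

A \emph{Hessian field} is a field $H=\bar H+\nabla^2w$ with $w\in H^2(\Omega)$. Minors of gradients are null Lagrangians and are weak-$*$ continuous on bounded sequences (Dacorogna, 2008). In particular, $\av{\det H}=\det\bar H$ for Hessian fields in $L^3$. The next lemma contains the quasiconvexity of Tartar's (1985) quadratic form.

\begin{lemma}\label{l:tr}
Let $K$ be admissible in (P) or (R). Let $K^h$ be the Hessian field with the same mean and the same trace as $K$. Then, for every Hessian field $H$,
$$
\av{q(K,H)}=q(\bar K,\bar H),\qquad \av{q(K)}=q(\bar K)-\tfrac12\av{|K-K^h|^2}.
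$$
\end{lemma}

\begin{proof}
In both problems, the Fourier coefficient at $\xi\neq0$ satisfies $\hat Kn\cdot n=\tr\hat K$, where $n=\xi/|\xi|$. Also $\hat K^h=(\tr\hat K)\,n\otimes n$. Hence $K'=K-K^h$ has zero mean and zero trace, and $\hat K'n\cdot n=0$. It follows that $\av{q(K',H)}=0$ for Hessian fields $H$, and that $q(K')=-\frac12|K'|^2$. For two Hessian fields the first identity follows from $q(n\otimes n)=0$. Expanding $K=K^h+K'$ gives both claims.
\end{proof}

\section{Methods for bounds and optimal structures}

\subsection{A comparison field with pointwise constraints}

Let $\mathcal A$ be a set of positive semidefinite matrices, and let
$$
\Gamma=\{H:\ A:H\ge0\ \mbox{ for all } A\in\mathcal A\}.
$$
The next lemma produces a field in this cone with trace at most one. The upper bound on the trace is not imposed in the construction; it follows from maximality.

\begin{lemma}\label{l:perron}
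Let $\tr D=0$ and $D+I/3\in\Gamma$. Let $f$ be continuous on $\Omega$ with $0\le f\le1$, and let $\delta>0$. There is a function $w$, belonging to $W^{2,p}(\Omega)$ for all finite $p$, such that $-1\le3\delta w\le0$ and the field
$$
H[w]=D+\nabla^2w-\delta wI
$$
satisfies, almost everywhere,
$$
H[w]\in\Gamma,\qquad f\le\tr H[w]\le1,\qquad H[w]\in\partial\Gamma\ \mbox{ where }\tr H[w]>f .
$$
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $w\in L^\infty(\Omega)$ with $3\delta w\ge-1$ that satisfy, as distributions,
\begin{equation}
A:H[w]\ge0\quad(A\in\mathcal A),\qquad \tr H[w]=\Delta w-3\delta w\ge f. \label{sub}
\end{equation}
The constant $-1/(3\delta)$ belongs to $\mathcal S$. The second inequality implies $w\le0$. So $\mathcal S$ is weak-$*$ compact, and we can fix $w\in\mathcal S$ with the largest mean.

\emph{Step 1: maxima.} Let $z$ be bounded and of class $W^{2,2}$ on an open set. Suppose that $z$ satisfies (\ref{sub}) almost everywhere on $\{z\ge w\}$. We claim that $\max(w,z)$ satisfies (\ref{sub}) on that open set.

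We use Kato's (1972) inequality in the following form. If $L=A:\nabla^2$ with $A\ge0$ constant, and $Ly\ge g$ with $y,g\in L^1_{\rm loc}$, then $Ly^+\ge g\,1_{\{y>0\}}$. This follows by mollifying and composing with smooth convex increasing approximations of $y^+$. Taking $y=w-z$ gives
$$
L\max(w,z)\ge1_{\{w>z\}}\,A:(\delta wI-D)+1_{\{w\le z\}}\,Lz\ \ge\ A:(\delta\max(w,z)I-D).
$$
The trace inequality follows in the same way, with $A=I$ and $f$ added on the right.

\emph{Step 2: the trace is at most one.} For $\lambda>0$, let $z$ solve
$$
(\lambda+3\delta-\Delta)z=\lambda w-1 .
$$
Then $z\in W^{2,p}$ for all finite $p$, and direct computation gives
$$
(\lambda+3\delta-\Delta)H[z]=\lambda H[w]+3\delta(D+I/3),\qquad \tr H[z]=1+\lambda(z-w).
$$
The inverse of $\lambda+3\delta-\Delta$ preserves positivity, so $H[z]\in\Gamma$. On $\{z\ge w\}$ we have $\tr H[z]\ge1\ge f$. By Step 1, $\max(w,z)\in\mathcal S$. Maximality of $\av w$ now forces $z\le w$, that is, $\tr H[z]\le1$.

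As $\lambda\to\infty$, $z\to w$ in $L^2$. Therefore $\tr H[w]\le1$. In particular $|\Delta w|\le1$, and $w\in W^{2,p}$ for all finite $p$.

\emph{Step 3: the boundary of the cone.} At almost every point, $w$ has a second-order Taylor expansion whose coefficients are its weak derivatives (Calder\'on and Zygmund, 1961). Let $x_0$ be such a point, with Taylor polynomial $T$. Suppose that $H[w](x_0)$ is interior to $\Gamma$ and that $\tr H[w](x_0)>f(x_0)$. Put
$$
z=T+\eta\,(r^2/2-|x-x_0|^2).
$$
Choose $\eta>0$ small, and then $r$ small. Since $f$ is continuous, $z$ satisfies (\ref{sub}) in the ball $B_r(x_0)$. Moreover, $z<w$ near the boundary of the ball, and $z(x_0)>w(x_0)$. Replacing $w$ by $\max(w,z)$ in the ball gives an element of $\mathcal S$ with a larger mean, a contradiction.
\end{proof}

\begin{corollary}\label{c:field}
Let $f$ be measurable with $0\le f\le1$. Let $\tr D=0$ and $|D|^2\le2/3$. There is a Hessian field $H$ with $\bar H^d=D$ such that, almost everywhere,
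\begin{equation}
f\le\tr H\le1,\qquad 0\le q(H)\le f^2/3 . \label{pointwise}
\end{equation}
In particular, $|H|\le\tr H\le1$.
\end{corollary}

\begin{proof}
Take $\mathcal A=\{I-X:\ |X|\le1\}$. Then $\Gamma=\{|H|\le\tr H\}$. This cone contains $D+I/3$; on it $q\ge0$, and on its boundary $q=0$.

Choose continuous $f_n\to f$ in $L^2$ with values in $[0,1]$, and $\delta_n\to0$. Let $H_n=H[w_n]$ be given by Lemma \ref{l:perron}. Almost everywhere, either $q(H_n)=0$ or $\tr H_n=f_n$. So $H_n$ satisfies (\ref{pointwise}) with $f_n$ in place of $f$.

Since $|H_n|\le1$, the functions $w_n-\av{w_n}$ are bounded in $W^{2,\infty}$. Hence $H_n$ differs from the Hessian field $D-\delta_n\av{w_n}I+\nabla^2w_n$ by a term that tends to zero uniformly. Along a subsequence, $H_n$ converges weak-$*$ to a Hessian field $H$, and $q(H_n)$ converges weak-$*$ to $q(H)$. The inequalities pass to the limit.
\end{proof}

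The second corollary is a quantitative maximum principle. It is needed only to prove that (\ref{region}) is necessary. We write $H_{ee}=He\cdot e$ and $y^-=\max(-y,0)$.

\begin{corollary}\label{c:max}
Let $H$ be a Hessian field with $0\le\tr H\le1$ and $\bar H^d+I/3\ge0$. Then, for every unit vector $e$,
$$
\av{(H_{ee}^-)^2}\le\av{(1-\tr H)\,H_{ee}^-}.
$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:perron} with $\mathcal A=\{e\otimes e\}$, $D=\bar H^d$, $\delta_n\to0$, and continuous $f_n\to\tr H$ in $L^2$ with values in $[0,1]$. The resulting fields satisfy
$$
(H_n)_{ee}\ge0,\qquad (H_n)_{ee}(\tr H_n-f_n)=0 .
$$
The differences $Z_n=H_n-H$ are bounded in $L^2$, because $|\Delta w_n|\le1$. Up to a term that tends to zero in $L^2$, they have the form $cI+\nabla^2v$. For fields $Z$ of this form, Parseval's identity gives $\av{Z_{ee}^2}\le\av{Z_{ee}\tr Z}$. Since $(Z_n)_{ee}\ge-H_{ee}$, we obtain
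\begin{align*}
\av{(H_{ee}^-)^2}\le\av{(Z_n)_{ee}^2}
&\le\av{(Z_n)_{ee}(\tr H_n-f_n)}+o(1)\\
&=\av{-H_{ee}(\tr H_n-f_n)}+o(1)\le\av{H_{ee}^-(1-f_n)}+o(1).
\end{align*}
Let $n\to\infty$.
\end{proof}

\subsection{Fields and laminates}

A \emph{splitting} replaces a diagonal matrix by two diagonal matrices of which it is a weighted mean, and whose difference is compatible. We use the following compatible differences.
\begin{itemize}
\item In both problems: diagonal matrices of rank one. Along these, $q$ is affine.
\item In (P): $\diag(x,\varepsilon,-\varepsilon)$. Its stress $\Sigma$ satisfies $\Sigma e_1=0$.
\item In (R): $\diag(x,0,-y)$ with $x,y\ge0$. This is the symmetric part of some $a\otimes n$.
\end{itemize}
A \emph{laminate} is the result of finitely many splittings starting from $K_0$, or a convex combination of such results. We assign the ideal phase to the terminal value $0$, and materials to the other terminal values. The weights then define the volume fractions and the energy of the laminate.

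\begin{lemma}\label{l:lam}
Let $K_0\ge0$ be diagonal. Then $J_*(K_0)$ is at most the energy of any laminate with mean $K_0$ and the given volume fractions.
\end{lemma}

\begin{proof}
Each splitting is realized in a box by the standard construction. Let $\psi$ be periodic, with $\psi''$ taking two suitable values. In (R), use the displacement $\ell\psi'(n\cdot x/\ell)\,a$. In (P), for a stress jump with $\Sigma e_1=0$, use the Beltrami stress function $\ell^2\psi(x_1/\ell)\diag(0,\Sigma_{33},\Sigma_{22})$; rank-one jumps of $K$ are of this type after a permutation of the axes.

Multiply by a cutoff function, take $\ell$ small, and repeat inside the layers. Convex combinations are realized in disjoint boxes. This gives uniformly bounded fields with mean $K_0$ that satisfy the differential constraint. They take the terminal values exactly, on sets whose measures are arbitrarily close to the weights.

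It remains to make the fractions exact. Splitting each entry of $K_0$ into $0$ and a large fixed number gives a laminate in which $0$ has weight greater than $m_0$. Mix in an arbitrarily small proportion of it. The realized field then vanishes on a set of measure greater than $m_0$. Choose $\Omega_0$ inside that set, and relabel a set of small measure to correct the other fractions. The field is bounded, so the energy changes arbitrarily little.
\end{proof}

\section{Results}

\paragraph{Bounds for the energy}
For a parameter $a_0\in[a_1,a_N]$, put
$$
b_0=\frac{a_0-t}{s},\qquad \beta_i=b_i-\tfrac13(a_i-a_0)^+,\qquad \Lambda=\sum_{i=1}^N\frac{m_i}{\beta_i}.
$$

\begin{theorem}\label{t1}
Assume (\ref{C}), and let $3b_0^2\Lambda^2|K_0^d|^2\le2(\tr K_0)^2$. Then every composite, in (P) and in (R), satisfies
\begin{equation}
J(K_0)\ge\frac{(\tr K_0)^2}{\Lambda}-a_0\,q(K_0). \label{bound}
\end{equation}
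\end{theorem}

Hydrostatic loads always satisfy the hypothesis on $K_0$. For every $\mu_0$ between the extreme shear moduli, the theorem therefore gives
\begin{align}
\mbox{(P)}:&\quad\Big(\frac1{\kappa_*}+\frac3{4\mu_0}\Big)^{-1}\le\sum_{i=1}^N m_i\Big(\frac1{\kappa_i}+\frac3{4\max(\mu_0,\mu_i)}\Big)^{-1},\label{P}\\
\mbox{(R)}:&\quad\Big(\kappa_*+\frac43\mu_0\Big)^{-1}\le\sum_{i=1}^N m_i\Big(\kappa_i+\frac43\min(\mu_0,\mu_i)\Big)^{-1}.\label{R}
\end{align}
The choice $a_0=a_1$ gives the Hashin--Shtrikman bounds. The opposite choice $a_0=a_N$ gives (\ref{main}) and its analogues.

\paragraph{Exactness}
Let
$$
\theta=b_N\sum_{i=1}^N\frac{m_i}{b_i}.
$$
For two materials in (P), this is the number defined in the Introduction. We scale the load so that $\tr K_0=\theta$. For $a_0=a_N$, the bound (\ref{bound}) then reads
\begin{equation}
J(K_0)\ge b_N\theta-a_N\,q(K_0). \label{wall}
\end{equation}

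\begin{theorem}\label{t2}
Assume (\ref{C}). Let $K_0$ be diagonal, with trace $\theta$ and entries in $[0,\frac13]$. Then (\ref{wall}) holds, and it is exact if and only if
\begin{equation}
m_N\ge4q(K_0)-9\det K_0. \label{thr}
\end{equation}
For the hydrostatic load $K_0=\theta I/3$ with arbitrary $\theta$, the bound (\ref{wall}) is exact if and only if $\theta\le1$ and $3m_N\ge4\theta^2-\theta^3$.
\end{theorem}

\begin{theorem}\label{t3}
Let $N=2$, $a_1<a_2$ and $b_1<b_2$. Suppose that $a_1/b_1<a_2/b_2$, so that the stiffer material has the smaller Poisson ratio. Let $m_1>0$, $\theta<1$ and $3m_2>4\theta^2-\theta^3$. Then, in (P) and in (R), some composite violates (\ref{wall}) for $K_0=\theta I/3$.
\end{theorem}

Table \ref{tab} collects the conclusions for two materials and void.

\begin{table}[ht]
\caption{Two materials and void, $\mu_1>\mu_2$ and $M_1>M_2$}\label{tab}
\begin{center}
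\begin{tabular}{|l|l|l|l|}\hline
Poisson ratios & Volume fractions & Bound (\ref{main}) & Structure\\ \hline
$\nu_1\ge\nu_2$ & in (\ref{region}) & valid and exact & Section \ref{s:foam}\\
$\nu_1\ge\nu_2$ & outside (\ref{region}) & valid, not exact & \\
$\nu_1<\nu_2$ & interior of (\ref{region}) & violated & Section \ref{s:rev}\\ \hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Comparison with the Hashin--Shtrikman bound}
Let $N=2$ and $m_1>0$. For a hydrostatic load of unit trace, the right side of (\ref{bound}) is $F(a_0)=1/\Lambda-a_0/3$. Since $\beta_2\le b_2$,
$$
3F'(a_0)=\frac{m_2}{(m_2+m_1\beta_2/b_1)^2}-1\ge\frac{m_2}{\theta^2}-1 .
$$
In the region (\ref{region}) we have $\theta<1$, because $m_2<1$. Hence $m_2>\theta^2$, and the new bound is strictly better than the Hashin--Shtrikman bound throughout the region.

For example, take $\nu_1=\nu_2=1/5$, $\kappa_1=10$, $\kappa_2=1$, $m_1=0.02$ and $m_2=0.3$ in (P). Then $\theta=1/2$, and (\ref{region}) holds. The largest bulk modulus is exactly $1/3$, whereas the Hashin--Shtrikman bound is $0.387$.

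For a fixed ratio $m_1/m_2$, condition (\ref{region}) holds at all sufficiently low densities. For fixed $m_2\in(0,1)$, it holds for all sufficiently small $m_1$, since $3m_2-4m_2^2+m_2^3=m_2(1-m_2)(3-m_2)>0$.

\begin{remark}
If $\nu_1<\nu_2$ in (P), increase $\kappa_1$ to $\kappa_2\mu_1/\mu_2$. This can only stiffen the composite, and it makes the Poisson ratios equal. So (\ref{P}) holds with the increased $\kappa_1$. Thus any two materials admit an explicit bound that tends to the exact two-phase bound as $m_1\to0$.
\end{remark}

\section{Derivation of the bounds}\label{s:der}

We prove Theorem \ref{t1}. Divide all $a_i$, all $b_i$ and $t$ by $b_0$, so that $b_0=1$ and $a_0=t+s$. The load condition excludes nonzero trace-free $K_0$. By homogeneity we may therefore assume $\tr K_0=\Lambda$, and then $|K_0^d|^2\le2/3$.

In $\Omega_i$ we have $W(K)=b_iB(K)-t\,q(K)$, where
$$
B(K)=(\tr K)^2-s\,q(K)=\Big(1-\frac s3\Big)(\tr K)^2+\frac s2|K^d|^2 .
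$$
This form is positive definite. Let $B(K,G)$ be the associated bilinear form.

Apply Corollary \ref{c:field} with $D=K_0^d$ and
$$
f=0\ \mbox{ in }\Omega_0,\qquad f=\min(1,1/\beta_i)\ \mbox{ in }\Omega_i .
$$
For the resulting field $H$, put
$$
\tau=\tr H,\qquad G=H+\frac{1-\tau}{3-s}\,I .
$$
Using $q(K,I)=\tr K$, we find
$$
B(K,G)=\tr K-s\,q(K,H),\qquad B(G)=1+\frac{s(1-\tau)^2}{3-s}-s\,q(H).
$$
Let $K$ be admissible with mean $K_0$. Completing the square in $\Omega_i$ gives
\begin{equation}
b_iB(K)=2\tr K-2s\,q(K,H)+s\,q(H)-\frac1{\beta_i}+R, \label{square}
\end{equation}
where
$$
R=b_iB\Big(K-\frac G{b_i}\Big)+\frac1{\beta_i}-\frac1{b_i}\Big[1+\frac{s(1-\tau)^2}{3-s}+s(b_i-1)\,q(H)\Big].
$$
We check that $R\ge0$ in each material.

\paragraph{Materials with $a_i\le a_0$}
Here $\beta_i=b_i\le1$. So $f=\tau=1$ and $G=H$, and
\begin{equation}
R=b_iB\Big(K-\frac H{b_i}\Big)+s\Big(\frac1{b_i}-1\Big)q(H)\ge0. \label{rem}
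\end{equation}
The last step uses the pointwise inequality $q(H)\ge0$. This inequality is what allows $a_0$ to exceed $a_1$.

\paragraph{Materials with $a_i>a_0$}
Here $b_i>1$ and
$$
\beta_i=b_i-\tfrac s3(b_i-1)=1+\tfrac13(b_i-1)(3-s)>1 .
$$
So $f=1/\beta_i$ and $1-f=\frac13f(b_i-1)(3-s)$. By (\ref{pointwise}), the square bracket in $R$ is at most
$$
1+\frac{s(1-f)^2}{3-s}+\frac{s(b_i-1)f^2}3=1+\frac{s(b_i-1)f^2\beta_i}{3}=1+(b_i-\beta_i)f=b_if .
$$
Again $R\ge0$.

\paragraph{The ideal phase and the average}
In $\Omega_0$ we have $K=0$, and $q(H)=0$ by (\ref{pointwise}). So the first three terms on the right of (\ref{square}) vanish there. Set $R=0$ in $\Omega_0$, integrate, and use Lemma \ref{l:tr}:
$$
\av{W(K)}=2\Lambda-2s\,q(K_0,\bar H)+s\,q(\bar H)-\Lambda+\av R-t\av{q(K)}.
$$
Using the lemma once more, we rewrite this as
\begin{equation}
\av{W(K)}-\big[\Lambda-a_0\,q(K_0)\big]=\av R+s\,q(K_0-\bar H)+\frac t2\av{|K-K^h|^2}. \label{gap}
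\end{equation}
The matrix $K_0-\bar H$ is a multiple of $I$, so every term on the right is nonnegative. Since $\tr K_0=\Lambda$, this proves Theorem \ref{t1}. \qed

\section{Optimal structures}

In this section $a_0=a_N$, and we choose units with $b_N=1$. Then $\Lambda=\theta=\sum m_i/b_i$.

For the loads in Theorem \ref{t2}, either $K_0^d=0$, or $\theta\le1$ and $K_0\ge0$. In both cases $K_0^d+I/3$ is positive semidefinite and has trace one. Hence $|K_0^d|^2\le2/3$, and Theorem \ref{t1} gives (\ref{wall}).

\subsection{Nodes, edges and walls}\label{s:foam}

Assume (\ref{thr}). By (\ref{rem}), we should look for a field with trace $1/b_i$ in material $i$, and with $q=0$ outside material $N$. We obtain it by rank-one splittings.
\begin{enumerate}
\item Split each of the three entries $k_j$ of $K_0$ into $0$ and $\frac13$, giving $\frac13$ the weight $3k_j$. The value $I/3$ receives the weight $p_3=27\det K_0$. These are the nodes.

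\item In each resulting matrix with exactly two nonzero entries, split both entries into $0$ and $\frac12$. Let $p_2$ be the total weight of $\diag(\frac12,\frac12,0)$ and its permutations. These are the edges.

\item Fill the nodes and the edges with material $N$. The remaining nonzero values have the form $x\,e_j\otimes e_j$ with $x\le\frac12$. Split each of them into $0$ and the values $b_i^{-1}e_j\otimes e_j$, $i=1,\dots,N$, and fill the latter with material $i$. These are the walls. Give material $i$ the relative weight $x\gamma_ib_i$, where the numbers $\gamma_i\ge0$ have sum one. This is possible because $x\sum\gamma_ib_i<1$.
\end{enumerate}
The splittings preserve the mean of $q$. Hence $p_3/3+p_2/4=q(K_0)$, and
$$
p_2+p_3=4q(K_0)-9\det K_0\le m_N .
$$
Nodes and edges have trace one. So the walls carry the total trace
$$
\theta-p_2-p_3=\sum_{i<N}\frac{m_i}{b_i}+(m_N-p_2-p_3).
$$
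Choose $\gamma_1,\dots,\gamma_N$ proportional to the $N$ nonnegative terms on the right. (If they all vanish, there are no walls.) The laminate then has the prescribed volume fractions.

In material $i$ the trace is $1/b_i$, and $q$ vanishes outside material $N$. By (\ref{W}), the energy is
$$
\sum_i\frac{m_i}{b_i}-a_N\av{q(K)}=\theta-a_N\,q(K_0).
$$
Lemma \ref{l:lam} shows that (\ref{wall}) is exact. For $K_0=\theta I/3$, condition (\ref{thr}) becomes $3m_N\ge4\theta^2-\theta^3$. Notice that the construction used only $b_i\le b_N$, and not (\ref{C}).

\begin{remark}
Requiring isotropy does not change the optimal bulk modulus. In the construction, $\Omega_0$ can be taken to be a finite union of disjoint closed boxes. The composite then has a finite, positive definite effective tensor. By the usual reiterated homogenization, an isotropic polycrystal of this composite is a limit of periodic composites with the same volume fractions (see Milton, 2002). A constant hydrostatic trial field shows that its hydrostatic energy is no larger.
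\end{remark}

\subsection{The limit of attainability}

We complete the proof of Theorem \ref{t2}. Suppose that (\ref{wall}) is exact. Take partitions $\Omega_i^n$ and admissible fields $K_n$ for which the left side of (\ref{gap}) tends to zero. Let $H_n$ be the comparison fields of Section \ref{s:der}. They satisfy $|H_n|\le\tr H_n\le1$, with $\tr H_n=1$ outside $\Omega_0^n$ and $q(H_n)=0$ in $\Omega_0^n$.

Put $\rho_n=1/b_i$ in $\Omega_i^n$ and $\rho_n=0$ in $\Omega_0^n$. Let $\chi_n$ be the indicator function of $\Omega\setminus\Omega_N^n$. Thus $\rho_n=1$ where $\chi_n=0$, and $|\rho_n-1|$ is bounded away from zero where $\chi_n=1$. By (\ref{rem}) and (\ref{gap}),
\begin{equation}
K_n-\rho_nH_n\to0\ \mbox{ in }L^2,\qquad \av{\chi_n\,q(H_n)}\to0,\qquad \bar H_n\to K_0. \label{lim}
\end{equation}
The last relation gives $\theta\le1$. It remains to prove (\ref{thr}).

\paragraph{The field is asymptotically a Hessian}
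From (\ref{lim}),
$$
\av{q(K_n)}=\av{\rho_n^2\,q(H_n)}+o(1)=\av{q(H_n)}+o(1)=q(K_0)+o(1).
$$
By Lemma \ref{l:tr}, $K_n-K_n^h\to0$ in $L^2$.

Let $G_n$ be the Hessian field with mean $K_0$ and trace $\rho_n$. Since $\tr K_n-\rho_n\to0$ in $L^2$, we get $G_n-\rho_nH_n\to0$ in $L^2$. The Calder\'on--Zygmund inequality bounds $G_n$ in $L^4$, so the convergence also holds in $L^3$.

\paragraph{The determinant is carried by material $N$}
For every real $y$, the field $G_n+(y-1)H_n$ is a Hessian field whose mean tends to $yK_0$. Therefore
$$
\av{(\rho_n-1+y)^3\det H_n}\to y^3\det K_0 .
$$
Comparing the coefficients of $y^3$ and $y$ gives
$$
\av{\det H_n}\to\det K_0,\qquad \av{(\rho_n-1)^2\det H_n}\to0 .
$$
On the set $\{|H|\le\tr H\le1\}$, Newton's inequalities $3\tr H\det H\le q(H)^2$ and $3q(H)\le(\tr H)^2$ give $\det H\le q(H)/9$. So, by (\ref{lim}), the positive part of $\chi_n\det H_n$ tends to zero in $L^1$. The second limit above then implies
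\begin{equation}
\av{\chi_n|\det H_n|}\to0. \label{det}
\end{equation}

\paragraph{The field is asymptotically nonnegative}
A matrix with $\tr H\ge0$ and $q(H)=\det H=0$ is positive semidefinite. By compactness, (\ref{lim}) and (\ref{det}) yield $\av{\chi_n(H_n)_{ee}^-}\to0$ for every unit vector $e$.

Now $0\le1-\tr H_n\le\chi_n$ and $\bar H_n^d+I/3\ge0$. Corollary \ref{c:max} therefore gives $(H_n)_{ee}^-\to0$ in $L^2$ on the whole cell. The fields are uniformly bounded, so a finite net of directions shows that their distance to the positive semidefinite matrices tends to zero in measure.

\paragraph{Conclusion}
Schur's inequality for three nonnegative numbers states that $4q(H)-9\det H\le1$ when $H\ge0$ and $\tr H=1$. Combining it with (\ref{lim}) and (\ref{det}), we obtain
$$
4q(K_0)-9\det K_0=\lim_n\int_{\Omega_N^n}\big(4q(H_n)-9\det H_n\big)\,dx\le m_N .
$$
This proves Theorem \ref{t2}. \qed

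\subsection{The opposite order of Poisson ratios}\label{s:rev}

We prove Theorem \ref{t3}. Here $b_2=1$ and $h=\theta/3<1/3$. Choose
$$
\max\Big(\frac13,\frac{a_1}{a_2b_1}\Big)<x<1,\qquad 0<\varepsilon<\min(h,1-x).
$$
Put $K_\varepsilon=\diag(k_1,k_2,-\varepsilon)$, where $(k_1,k_2)=(x,\varepsilon)$ in (P) and $(k_1,k_2)=(x+\varepsilon,0)$ in (R). In both problems $K_\varepsilon$ is compatible with $0$, has trace $x$, and satisfies $q(K_\varepsilon)<0$.

Perform the following rank-one splittings, in which triples denote diagonals:
\begin{align*}
(h,h,h)&\ \to\ (h,h,0)\ \mbox{ and }\ (h,h,1-2h),\\
(h,h,0)&\ \to\ (h,k_2,0)\ \mbox{ and }\ (h,1-h,0),\\
(h,k_2,0)&\ \to\ (k_1,k_2,0)\ \mbox{ and }\ (0,k_2,0),\\
(0,k_2,0)&\ \to\ (0,0,0)\ \mbox{ and }\ (0,1,0),\\
(k_1,k_2,0)&\ \to\ K_\varepsilon\ \mbox{ and }\ (k_1,k_2,1-k_1-k_2).
\end{align*}
Fill all terminal values of trace one with material 2. The value $K_\varepsilon$ has some weight $p>0$. Split it into $0$ and $K_\varepsilon/(b_1x)$, the latter with relative weight $b_1x<1$, and fill the latter with material 1.

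The trace in material $i$ is again $1/b_i$, so the volume fractions of this laminate have the same value of $\theta$. The integral of $q$ is $q(K_0)-p\,q(K_\varepsilon)$ over material 2, and $p\,q(K_\varepsilon)/(b_1x)$ over material 1. The energy is therefore
$$
\theta-a_2\,q(K_0)+p\,q(K_\varepsilon)\Big(a_2-\frac{a_1}{b_1x}\Big)\ <\ \theta-a_2\,q(K_0).
$$

To obtain the prescribed fractions, mix a small proportion of this laminate with a laminate from Section \ref{s:foam} that has the same $\theta$ and slightly adjusted fractions. The adjustment is possible because $m_1>0$ and (\ref{thr}) is strict. The second laminate has energy $\theta-a_2\,q(K_0)$, so the mixture has strictly less. Lemma \ref{l:lam} completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Albin, N., Cherkaev, A., Nesi, V. (2007). Multiphase laminates of extremal effective conductivity in two dimensions. \emph{J. Mech. Phys. Solids} 55.
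\item Alessandrini, G., Nesi, V. (2001). Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158.
\item Briane, M., Milton, G. W., Nesi, V. (2004). Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity. \emph{Arch. Ration. Mech. Anal.} 173.
\item Calder\'on, A. P., Zygmund, A. (1961). Local properties of solutions of elliptic partial differential equations. \emph{Studia Math.} 20.
\item Cherkaev, A. (2009). Bounds for effective properties of multimaterial two-dimensional conducting composites. \emph{Mech. Mater.} 41.
\item Cherkaev, A. (2011). Optimal three-material wheel assemblage of conducting and elastic composites. arXiv:1105.4302.
\item Cherkaev, A., Dzier\.zanowski, G. (2013). Three-phase plane composites of minimal elastic stress energy: high-porosity structures. arXiv:1302.2729.
\item Cherkaev, A., Gibiansky, L. (2026). Optimal isotropic three-material conducting composites with an ideal conductor, in the plane and in space. Bounds and optimal structures. arXiv:2611.29235.
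\item Cherkaev, A., Zhang, Y. (2010). Optimal anisotropic three-phase conducting composites: plane problem. arXiv:1009.3060.
\item Dacorogna, B. (2008). \emph{Direct Methods in the Calculus of Variations}, 2nd ed. Springer.
\item Gibiansky, L. V., Sigmund, O. (2000). Multiphase composites with extremal bulk modulus. \emph{J. Mech. Phys. Solids} 48.
\item Hashin, Z., Shtrikman, S. (1963). A variational approach to the theory of the elastic behaviour of multiphase materials. \emph{J. Mech. Phys. Solids} 11.
\item Kato, T. (1972). Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} 13.
\item Lasry, J.-M., Lions, P.-L. (1986). A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55.
\item Liu, L. (2010). Hashin--Shtrikman bounds and their attainability for multi-phase composites. \emph{Proc. R. Soc. A} 466.
\item Liu, L. (2011). New optimal microstructures and restrictions on the attainable Hashin--Shtrikman bounds for multiphase composite materials. \emph{Philos. Mag. Lett.} 91.
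\item Milton, G. W. (1981). Concerning bounds on the transport and mechanical properties of multicomponent composite materials. \emph{Appl. Phys. A} 26.
\item Milton, G. W. (2002). \emph{The Theory of Composites}. Cambridge University Press.
\item Nesi, V. (1995). Bounds on the effective conductivity of two-dimensional composites made of $n\ge3$ isotropic phases in prescribed volume fraction: the weighted translation method. \emph{Proc. Roy. Soc. Edinburgh A} 125.
\item Ouyang, Y., Spector, D., Stockdale, C. B. (2026). A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$. arXiv:2608.18068.
\item Silvestre, L. (2010). Upper bounds for multiphase composites in any dimension. arXiv:1010.2278.
\item Tartar, L. (1985). Estimations fines des coefficients homog\'en\'eis\'es. In \emph{Ennio De Giorgi Colloquium}, Res. Notes in Math. 125, Pitman.
\end{list}

\end{document}
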